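# The Gromov Width of Frame Spaces and Weight Varieties of Type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex frames with prescribed spectrum and norms form, modulo their symmetries, a weight variety of type A. The Gromov width of this space is the smaller of two numbers: the least nonzero gap in the spectrum of the Gram matrix, and the least slack in the Schur–Horn inequalities. The formula holds in every rank, for irrational parameters, and for the smooth part of a singular space. For tight frames of $n$ unit vectors in $\mathbb C^d$, with $2\le d\le n-2$, it gives $\min\{1,n/d-1\}$. For tight frames, the balls are built from the converse to Weyl's interlacing theorem for rank-one perturbations. For the remaining spectra they come from a bound on the multiplicities of curves. Rational curves show that no larger ball fits.

## I. Introduction

Consider $n>d$ vectors $f_1,\dots,f_n$ that span $\mathbb C^d$, arranged as the columns of a matrix $F$. The Gram matrix $G=F^*F$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n=0$ and diagonal entries $\mu_j=\|f_j\|^2$. Fix $\lambda$ and $\mu$, and identify frames that differ by a unitary map and by the phases of the vectors. The resulting space $M(\lambda,\mu)$ is the symplectic quotient of a flag manifold by its maximal torus, called a *weight variety* [2]. Its smooth part $M^\circ(\lambda,\mu)$ is a symplectic manifold. The *Gromov width* $w$ of a symplectic manifold of dimension $2m$ is the supremum of the $a$ for which the ball
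$$B(a)=\{z\in\mathbb C^m:\pi|z|^2<a\}$$
embeds in it symplectically.

We study two problems. **Problem I**: Find the width when the frames are tight, *i.e.*, $FF^*=cI_d$. The quotient is then a moduli space of $n$ weighted points in $\mathbb{CP}^{d-1}$. The closest earlier work concerns $d=2$, where it is a space of polygons [3]. Mandini and Pabiniak [4]

- find the width for pentagons, for some hexagons, and when the space is a projective space;
- conjecture a formula for all smooth polygon spaces.

**Problem II**: Find the width for an arbitrary spectrum. Earlier results cover neighbouring spaces, or give bounds.

- Before the quotient is taken, the width is the least nonzero gap of $\lambda$ [5]–[7].
- For toric varieties of generalized permutohedra, it is the lattice width of the polytope [8].
- A projective manifold polarized by a very ample line bundle has width at least 1 [9].

In this paper we solve both problems. Put $\Lambda_j=\lambda_1+\dots+\lambda_j$, $\mu(J)=\sum_{j\in J}\mu_j$, $[n]=\{1,\dots,n\}$, and
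$$\gamma=\min_{\lambda_k>\lambda_{k+1}}(\lambda_k-\lambda_{k+1}),\qquad \delta=\min_{\emptyset\ne J\subsetneq[n]}\big(\Lambda_{|J|}-\mu(J)\big).$$
We show that the width is $\min\{\gamma,\delta\}$. For tight frames in $\mathbb C^2$ this is, up to normalization, the expression in [4]. We know of no earlier general formula, proved or conjectured, in higher rank.

Our starting point is the method by which Sundaresan and Padakandla [1] design CDMA sequences. They prescribe the spectra of the partial sums $f_1f_1^*+\dots+f_kf_k^*$, and recover the vectors one at a time from a converse to Weyl's interlacing theorem (see also [10]). One chain of spectra gives them one frame. We use the whole polytope of chains, together with the phases that each step leaves free. We then assign *pairs* of chains, one pair for each coordinate, and show that these pairs force a large ball.

Chains of spectra are the Gelfand–Tsetlin patterns of [11] and the eigensteps of [12]. That they are action variables on frame spaces is known [13], [14]. Balls are usually found by placing a simplex or a cross-polytope inside the action polytope [15]. We use a weaker condition instead, a symplectic counterpart of Ito's estimate for Seshadri constants [16], which extends one of Eckl. Our upper bound rests on the work of Gromov, Kollár and Ruan, in the form given in [17].

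Section II fixes the notation and states the result. Section III turns the converse to Weyl's theorem into coordinates, and Section IV assigns the pairs of chains. Section V solves Problem I and proves the upper bound for every spectrum. Section VI completes Problem II. Section VII contains closing comments.

## II. Preliminaries and Problem Statements

Let $\mathcal O_\lambda$ be the set of Hermitian matrices with spectrum $\lambda$, and let $T$ be the group of diagonal unitary matrices. Adding a scalar matrix changes nothing below, so the normalization $\lambda_n=0$ is harmless. We have
$$M(\lambda,\mu)=\{G\in\mathcal O_\lambda:\operatorname{diag}G=\mu\}/T,$$
and $M^\circ$ consists of the classes of matrices whose stabilizer in $T$ is scalar. Its symplectic form $\omega$ is induced by $d\alpha$, where
$$\alpha=\frac1{2\pi}\operatorname{Im}\operatorname{tr}(F^*dF)$$
on the frames with a fixed value of $FF^*$. This is the reduced Kirillov–Kostant–Souriau form [14], scaled so that the $2\times2$ matrices with spectrum $(1,0)$ form a sphere of area 1. The width does not depend on the sign of $\omega$, and it scales linearly with $(\lambda,\mu)$.

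Throughout, $\sum\mu_j=\sum\lambda_j$ and $\delta>0$. This says that $\mu$ is interior to the convex hull of the permutations of $\lambda$. We exclude the spectra $(c,0,\dots,0)$ and $(c,\dots,c,0)$, for which $M$ is a point. Call $(\lambda,\mu)$ *generic* if no $\mu(J)$ with $\emptyset\ne J\subsetneq[n]$ is a sum of $|J|$ entries of $\lambda$. In that case $M^\circ=M$.

**Theorem 1.** $\;w(M^\circ(\lambda,\mu))=\rho:=\min\{\gamma,\delta\}$. $\square$

The two problems divide the proof as follows.

- **Problem I**: $\lambda$ has $d$ entries $c$ and $n-d$ zeros, with $2\le d\le n-2$. Here $\rho=\delta=\min_j\min\{\mu_j,c-\mu_j\}$.
- **Problem II**: The case not covered by Problem I is that $\lambda$ takes at least three values.

Sections V-B and VI use the complex description of $M$. Put $\gamma_k=\lambda_k-\lambda_{k+1}$ and $K=\{k:\gamma_k>0\}$. Then $\mathcal O_\lambda$ is the manifold $X$ of flags $(V_k)_{k\in K}$ in $\mathbb C^n$, with $\dim V_k=k$. Let $\Delta^{(k)}=(\Delta_I)_{|I|=k}$ be a Plücker vector of $V_k$. Let $X^\circ$ be the set of flags with all $\Delta_I\neq0$, and put $Y=X^\circ/T_{\mathbb C}$. We need two standard facts about Kähler quotients [18], [19].

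**(K1)** $Y$ is an open subset of $M^\circ(\lambda,\mu)$. On it $\omega$ is the Kähler form $\frac{i}{2\pi}\partial\bar\partial\varphi$, where
$$\varphi_{\lambda,\mu}(\Delta)=\min_{\tau\in T_{\mathbb C}}\Big(\sum_{k\in K}\gamma_k\log\|\tau\Delta^{(k)}\|^2-\sum_j\mu_j\log|\tau_j|^2\Big).\tag{1}$$

**(K2)** If $(\lambda,\mu)$ is generic and integral, then $M$ is a projective manifold. It is the quotient of an open set $X^s\supset X^\circ$ by a free action of $T_{\mathbb C}/\mathbb C^*$, and $[\omega]=c_1(L)$ with $L$ ample. The sections of $L^N$ are spanned by the monomials in the $\Delta_I$ that have degree $N\gamma_k$ in $\Delta^{(k)}$ and weight $N\mu$. The expression $|s|^2e^{-N\varphi}$ extends to a smooth Hermitian metric on $L^N$.

A flag in $X^\circ$ is spanned by the leading columns of a unique block lower triangular matrix $u$ with identity diagonal blocks. Its free entries are
$$u_{ji}=\pm\Delta_{([k]\setminus\{i\})\cup\{j\}}/\Delta_{[k]},\qquad \lambda_i>\lambda_j,\tag{2}$$
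where $k$ is the last index with $\lambda_k=\lambda_i$. The torus acts by $u_{ji}\mapsto\tau_ju_{ji}/\tau_i$. Let $\Gamma$ be the complete multipartite graph on $[n]$ that joins $i$ to $j$ when $\lambda_i\ne\lambda_j$.

## III. Coordinates from the Converse to Weyl's Result

We need the converse in [1] only for strict interlacing. The formula for $z$ below is the one given there.

**Proposition 2.** Let $\kappa_1>\nu_1>\dots>\kappa_s>\nu_s$. There are $z\in\mathbb R^s$ and a real orthogonal matrix $O$, smooth in $(\kappa,\nu)$, such that
$$\operatorname{diag}\nu+zz^t=O(\operatorname{diag}\kappa)O^t.$$
No entry of $z$ or of $O^tz$ vanishes. $\square$

*Proof.* Interlacing allows us to define $z_i>0$ by
$$z_i^2=-\prod_j(\nu_i-\kappa_j)\Big/\prod_{j\ne i}(\nu_i-\nu_j).$$
The characteristic polynomial of $\operatorname{diag}\nu+zz^t$ is $\prod_i(t-\nu_i)\,\big(1-\sum_i z_i^2/(t-\nu_i)\big)$. It agrees with $\prod_j(t-\kappa_j)$ at each $\nu_i$, so these two monic polynomials are equal. The vector $(\kappa_jI-\operatorname{diag}\nu)^{-1}z$ has inner product 1 with $z$, and is therefore an eigenvector for $\kappa_j$. Normalize it to get column $j$ of $O$. ∎

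A *chain with weights* $\chi_1,\dots,\chi_s$ is a sequence of *rows* $x^{(0)},\dots,x^{(s)}\in\mathbb R^d$ such that
$$x^{(k)}_1\ge x^{(k-1)}_1\ge x^{(k)}_2\ge\dots\ge x^{(k)}_d\ge x^{(k-1)}_d,\qquad \sum_i\big(x_i^{(k)}-x_i^{(k-1)}\big)=\chi_k .$$
By Weyl's theorem, adding the matrices $f_kf_k^*$ in turn to a Hermitian matrix produces a chain of spectra with weights $\|f_k\|^2$. Let $P(c,\mu)$ be the polytope of chains from $0$ to $(c,\dots,c)$ with weights $\mu$. The conditions are linear, so
$$P(c,\mu)+P(c',\mu')\subset P(c+c',\mu+\mu').\tag{3}$$

Put $p_k=\max\{1,k-n+d+1\}$ and $q_k=\min\{k,d\}$. Interlacing forces $x_i^{(k)}=c$ for $i<p_k$ and $x_i^{(k)}=0$ for $i>q_k$. The remaining positions form the interval $I_k=[p_k,q_k]$, which has at least two elements when $2\le k\le n-2$.

The sum of row $k$ is prescribed, so we may omit the position $b_k=\lfloor(p_k+q_k)/2\rfloor$. The entries $x_i^{(k)}$ with $1\le k\le n-1$ and $i\in I_k\setminus\{b_k\}$ identify $P=P(c,\mu)$ with a polytope in $\mathbb R^m$, where
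$$m=d(n-d)-(n-1)=\dim_{\mathbb C}M.$$
Write $\mathbb T=\mathbb R/\mathbb Z$, and give $\mathbb R^m\times\mathbb T^m$ the form $\sum dx\wedge d\theta$.

The next result is known in substance [11], [13], [14]. We prove it directly because the exact periods of the angles matter.

**Proposition 3.** In Problem I, $\operatorname{int}P\times\mathbb T^m$ embeds symplectically in $M^\circ$. $\square$

*Proof.* Rows $k-1$ and $k$ agree outside $J_k=[p_{k-1},q_k]$. On $\operatorname{int}P$ they interlace strictly within $J_k$. Indeed, for $k=1$ and $k=n$ this says that $\mu_1,\mu_n>0$. Each of the other inequalities involves a nonconstant entry, and different rows depend on different coordinates. Such an inequality is therefore given by a nonconstant affine function that is nonnegative on $P$. In particular, for $i\in I_k$ the number $x_i^{(k)}$ is a simple eigenvalue of $X_k=\operatorname{diag}x^{(k)}$.

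Apply Proposition 2 on $J_k$, and extend by zero and by the identity. This gives real $z_k$ and $O_k$ with
$$X_{k-1}+z_kz_k^t=O_kX_kO_k^t.$$
Let $D_k$ be diagonal, with entries $e^{-2\pi \sqrt{-1}\,\theta_{k,i}}$ for $i\in I_k\setminus\{b_k\}$ and 1 elsewhere. Starting from $U_0=D_0=I_d$, set
$$f_k=U_{k-1}D_{k-1}z_k,\qquad U_k=U_{k-1}D_{k-1}O_k .$$
By induction, $\sum_{j\le k}f_jf_j^*=U_kX_kU_k^*$. Thus $FF^*=cI_d$, and taking traces gives $\|f_k\|^2=\mu_k$.

*The symplectic form*: Put $\zeta_k=\operatorname{Im}\operatorname{tr}(X_kU_k^*dU_k)$ and $V=U_{k-1}D_{k-1}$. Since $z_k$ and $O_k$ are real,
$$\operatorname{Im}f_k^*df_k=\operatorname{Im}\operatorname{tr}\big((O_kX_kO_k^t-X_{k-1})V^*dV\big)=\zeta_k-\zeta_{k-1}+2\pi\sum_ix_i^{(k-1)}d\theta_{k-1,i}.$$
The sum over $k$ telescopes, and $\zeta_n=c\,d(\arg\det U_n)$ is closed. Hence $d\alpha=\sum dx\wedge d\theta$.

*Injectivity*: Suppose two parameter values give frames with $f_k'=t_kWf_k$, where $W$ is unitary and $|t_k|=1$. Their chains agree. So $U_k'=WU_kE_k$ for a unitary $E_k$ that commutes with $X_k$.

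Fix $1\le k\le n-1$ and $i\in I_k$. Row $i$ of $E_k$ has a single nonzero entry $\epsilon$, on the diagonal. Note that $I_k\subset J_k\cap J_{k+1}$. From $f_k=U_kO_k^tz_k$ and $(O_k^tz_k)_i\ne0$ we get $\epsilon=t_k$. From $f_{k+1}=U_kD_kz_{k+1}$ and $(z_{k+1})_i\neq0$ we then get
$$t_k(D_k')_{ii}=t_{k+1}(D_k)_{ii}.$$
The choice $i=b_k$ gives $t_k=t_{k+1}$, and so $D_k'=D_k$. This proves injectivity. It also shows that all stabilizers are scalar, so the image lies in $M^\circ$. ∎

It remains to find a ball in $\operatorname{int}P\times\mathbb T^m$. The following criterion is proved in the Appendix.

**Proposition 4.** Let $P\subset\mathbb R^m$ be compact and convex, and let $\rho>0$. Suppose that for each $j$ there are two points of $P$ that agree in the first $j-1$ coordinates and differ by at least $\rho$ in the $j$th. Then $B(a)$ embeds symplectically in $\operatorname{int}P\times\mathbb T^m$ for every $a<\rho$. $\square$

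The pairs may lie far from one another, and their later coordinates are unrestricted. We may also change coordinates first by any $A\in GL(m,\mathbb Z)$, since $(x,\theta)\mapsto(Ax,A^{-t}\theta)$ is symplectic.

## IV. Spectrum Assignments

We now produce the pairs for Problem I. Scale so that $\delta=1$, *i.e.*,
$$1\le\mu_j\le c-1 .$$
The map $G\mapsto cI-G$ reverses the sign of $\omega$, and replaces $d$ by $n-d$ and $\mu_j$ by $c-\mu_j$. We may therefore assume that $d\le n/2$.

The idea is to split each weight into two parts. The first parts fill the $d$ dimensions to level 2 and do all the moving. The second parts fill the remaining height $c-2$ and stay fixed.

**Algorithm 5.** Problem I

- **Input**: A row index $2\le k\le n-2$, with $I_k=[p,q]$. Probability vectors $y,y'\in\mathbb R^d$ supported on $I_k$, with $\sum_i i\,(y_i+y_i')=p+q$.
- **Step 1**: (*Split the weights*). Choose $\chi\in[0,1]^n$ with $\chi_j\ge\mu_j-c+2$ for all $j$, and
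$$\sum_{j\le k}\chi_j=p+q-1,\qquad\chi_{k+1}=1,\qquad\sum_{j>k+1}\chi_j=2d-p-q.$$
- **Step 2**: (*Assign rows $k+1$ and $k$*). Set
$$\kappa_i\leftarrow\sum_{j\ge i}(y_j+y'_j),\qquad\nu\leftarrow\kappa-y,\qquad\nu'\leftarrow\kappa-y'.$$
- **Step 3**: (*Complete the chains*). Join $0$ to $\nu$, and $0$ to $\nu'$, by chains with weights $\chi_1,\dots,\chi_k$. Continue both to $\kappa$, and then along one common chain to $(2,\dots,2)$ with weights $\chi_{k+2},\dots,\chi_n$.
- **Step 4**: (*Restore the weights*). Add the same element of $P(c-2,\mu-\chi)$ to both chains.
- **Output**: Two points of $P(c,\mu)$ that agree in rows $k+1,\dots,n$, and whose $k$th rows differ by $y'-y$. $\square$

Let $i^*=p+q-i$ and $b=b_k$, and let $e_i$ be the standard basis vectors. We use two kinds of input:
$$\text{(A)}\quad y'=\tfrac12(e_i+e_{i^*}),\quad y=\tfrac12(e_b+e_{b^*}),\qquad p\le i<b;$$
$$\text{(B)}\quad y'=e_j,\quad y=e_{j^*},\qquad b<j\le q.$$
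An example precedes the proof of correctness.

**Example 6.** Take six unit vectors in $\mathbb C^3$, so that $c=2$, $\chi=\mu$ and $m=4$. The four runs of the algorithm give the following rows.

| $k$ | input | $\kappa$ | $\nu$ | $\nu'$ |
|---|---|---|---|---|
| 4 | (B) | $(2,2,1)$ | $(2,1,1)$ | $(2,2,0)$ |
| 3 | (A) | $(2,\frac32,\frac12)$ | $(2,\frac12,\frac12)$ | $(\frac32,\frac32,0)$ |
| 3 | (B) | $(2,1,1)$ | $(1,1,1)$ | $(2,1,0)$ |
| 2 | (B) | $(2,1,0)$ | $(1,1,0)$ | $(2,0,0)$ |

The fractional pair is needed here. Every integral chain has $x_1^{(3)}+x_3^{(3)}=2$, so the integral chains lie in a hyperplane. $\square$

*Proof of correctness.* We check that each step can be carried out.

*The split exists*: Put $\beta_j=\max\{0,\mu_j-c+2\}\in[0,1]$. Let $J\subset[n]$, and suppose that exactly $s$ indices in $J$ have $\beta_j>0$. Then $\beta(J)\le s$. If $s\ge d$, we use that the other $n-s$ weights are at least 1 to get
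$$\beta(J)\le dc-(n-s)-s(c-2)=s+2d-n-(s-d)(c-2)\le s+2d-n.$$
In all cases, therefore,
$$\beta(J)\le\min\big\{|J|,\ \max\{d-1,\ |J|+2d-n\}\big\}.\tag{4}$$
In the three ranges $k\le d$, $\;d\le k\le n-d$ and $k\ge n-d$, the number $p+q-1$ equals $k$, $d$ and $k+2d-n$, respectively. Hence, with $r=n-k-1$,
$$p+q-1=\min\{k,\max\{d,k+2d-n\}\},$$
$$2d-p-q=\min\{r,\max\{d-1,r+2d-n\}\}.$$
By (4), each of the two sums required in Step 1 lies between $\beta(J)$ and $|J|$, where $J$ is its index set. So we can choose $\chi_j\in[\beta_j,1]$ as required.

*Interlacing*: Put $\kappa_{d+1}=0$. Then $\kappa_i-\kappa_{i+1}=y_i+y_i'$, so both $\nu$ and $\nu'$ interlace $\kappa$. The entries of $\kappa$ sum to $p+q$, and those of $\nu$ and $\nu'$ sum to $p+q-1$. The step to $\kappa$ thus has weight $1=\chi_{k+1}$.

*The chains can be completed*: We use Horn's theorem [20] in the following form. If the spectrum of a positive semidefinite matrix majorizes a nonnegative vector $(\chi_j)$, after padding with zeros, then the matrix equals $\sum f_jf_j^*$ with $\|f_j\|^2=\chi_j$.

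A nonnegative vector with at most $s$ nonzero entries and sum at least $s$ majorizes every vector with entries in $[0,1]$ and the same sum. This applies to $\nu$ and $\nu'$ with $s=q$, and gives the two chains from $0$. It also applies to $(2-\kappa_i)_i$ with $s=d-p$, since $\kappa_i=2$ for $i\le p$ and the sum is $2d-p-q\ge d-p$. Decomposing $2I_d-\operatorname{diag}\kappa$ gives the chain from $\kappa$ to $(2,\dots,2)$.

*The remainder exists*: We have $0\le\mu_j-\chi_j\le c-2$, and these numbers sum to $d(c-2)$. By Horn's theorem again, $P(c-2,\mu-\chi)$ is nonempty. The output lies in $P(c,\mu)$ by (3). ∎

## V. Size of the Largest Ball

### A. Every smaller ball fits for tight frames

**Theorem 7.** In Problem I, $w(M^\circ)\ge\delta$. $\square$

*Proof.* Normalize as in Section IV. In row $k$, replace the coordinates $x_i$, $i\in I_k\setminus\{b\}$, by
$$\sigma_i=x_i+x_{i^*}\quad(p\le i<b),\qquad x_j\quad(b<j\le q).$$
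This change is unimodular, because $i^*>b$ whenever $i<b$. List the rows from $n-2$ down to 2, and within each row put the $\sigma_i$ first.

Every output of Algorithm 5 agrees in all the coordinates of the earlier rows in this list. Input (A) changes $\sigma_i$ by 1 and fixes the other sums $\sigma$ in the row. Input (B) changes $x_j$ by 1 and fixes all the other coordinates of the row. Thus the hypothesis of Proposition 4 holds with $\rho=1$, and Proposition 3 carries the balls into $M^\circ$. ∎

### B. No larger ball fits for any spectrum

We use the following result.

> If a projective manifold has an integral Kähler form, and every point of a nonempty Zariski open set lies on a rational curve of area at most $a$, then its Gromov width is at most $a$.

This is [17, Theorem 1.1], which bounds the width by the area of a minimal rational curve, together with the fact that a covering family of least degree is minimal [21, Section IV.2].

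**Theorem 8.** For every spectrum, $w(M^\circ)\le\min\{\gamma,\delta\}$. $\square$

*Proof.* Suppose first that $(\lambda,\mu)$ is generic and integral. We find suitable curves through any given point of $Y$. By (K2), it suffices to give a family of flags, nonconstant in $M$, along which every monomial section of $L^N$ is a polynomial of degree at most $N\delta$, or of degree at most $N\gamma$.

*A curve of area at most $\delta$*: Relabel the coordinates so that $\delta=\Lambda_j-\mu([j])$ for some $j$. Vary the entry $u_{n1}$ and fix the other entries in (2).

The coordinate $\Delta_I$, $|I|=k$, is the minor of $u$ with rows $I$ and columns $[k]$. The matrix $u$ is lower triangular. So in each nonzero term of this minor, exactly $\min\{j,k\}-|I\cap[j]|$ factors have column index at most $j$ and row index greater than $j$. The entry $u_{n1}$ is of this kind. A monomial section therefore has degree in $u_{n1}$ at most
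$$N\sum_k\gamma_k\min\{j,k\}-N\mu([j])=N\delta .$$

We have excluded the spectra for which $\Gamma$ is a star, so $\Gamma$ remains connected after the edge $\{1,n\}$ is removed. An element of $T_{\mathbb C}$ that fixes all the other entries is then scalar. Hence the curve is nonconstant in $M$.

*A curve of area at most $\gamma$*: This is needed only when $\gamma<\delta$, and then $|K|\ge2$. Choose $k$ with $\gamma_k=\gamma$. Move $V_k$ in a pencil between its neighbours in the flag, and fix the other subspaces. The vector $\Delta^{(k)}$ is affine in the parameter, so the monomial sections have degree at most $N\gamma$. Any one of the fixed subspaces has nonzero Plücker coordinates, so only scalars in $T_{\mathbb C}$ preserve it. This curve too is nonconstant.

The theorem follows for generic integral parameters, and by scaling for generic rational ones.

*General parameters*: Let a closed ball of capacity $a$ embed in $M^\circ(\lambda,\mu)$. Vary $(\lambda,\mu)$ with $K$ fixed. The moment map is a submersion wherever the stabilizer is scalar. So the spaces $M^\circ$ are the fibres of a submersion over the parameter space, and their forms vary smoothly. This family is trivial near the compact ball.

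By Moser's argument, for each $a'<a$ the ball $B(a')$ embeds in $M^\circ$ for all sufficiently close parameters. Generic rational parameters are dense and $\rho$ is continuous, so $a\le\rho$. ∎

Theorems 7 and 8 solve Problem I.

## VI. Spectra with Three or More Distinct Values

When an eigenvalue in the middle of the spectrum is repeated, the polytope of chains can be too thin.

**Example 9.** Let $\lambda=(4,3,2,2,1,0)$ and $\mu=(3,3,2,2,1,1)$, so that $\rho=1$. In a chain from $0$ to $(4,3,2,2,1)$, write $x^{(5)}=x^{(6)}-y$ and $x^{(4)}=x^{(5)}-y'$. Both $y$ and $y'$ are probability vectors, and $y_3=0$.

Interlacing gives $y_3'\le y_4$. Since $x_5^{(4)}=0$, we have $y_5'=1-y_5$, and so $y'_3\le y_5$. Hence $x_3^{(4)}=2-y_3'$ stays in $[\frac32,2]$. This entry is not constant, so the polytope has lattice width at most $\frac12$. $\square$

For Problem II we therefore work with curves in $M$ itself. As in [16], we bound the multiplicity of a curve by the degree of a rational function on it. Assume from now on that $|K|\ge2$.

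**Proposition 10.** Let $(\lambda,\mu)$ be generic and integral. Every irreducible curve $C\subset M$ through a point $o\in Y$ satisfies $L\cdot C\ge\rho\operatorname{mult}_oC$. $\square$

*Proof.* Pull the principal bundle $X^s\to M$ back to the normalization $\tilde C$, identifying $T_{\mathbb C}/\mathbb C^*$ with the subgroup $\{\tau_n=1\}$. We obtain line bundles $L_1,\dots,L_n$ on $\tilde C$ and a flag of subbundles $\mathcal V_k\subset\bigoplus_jL_j$. Put $\ell_j=\deg L_j$.

Each $\Delta_I$ is a section of $(\det\mathcal V_k)^{-1}\otimes\bigotimes_{j\in I}L_j$, and does not vanish above $o$. Counting the zeros of a monomial section of $L^N$ gives
$$L\cdot C=\sum_j\mu_j\ell_j-\sum_{k\in K}\gamma_k\deg\mathcal V_k .$$

Relabel the coordinates so that $\ell_1\le\dots\le\ell_n$. This affects neither $\rho$ nor the definition of $X^\circ$. Let
$$g_k=\ell_1+\dots+\ell_k-\deg\mathcal V_k\ge0$$
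be the number of zeros of $\Delta_{[k]}$. Summation by parts yields
$$\begin{aligned}L\cdot C&=\sum_{k\in K}\gamma_kg_k+\sum_{j=1}^{n-1}\big(\Lambda_j-\mu([j])\big)(\ell_{j+1}-\ell_j)\\&\ge\rho\Big(\sum_{k\in K}g_k+\ell_n-\ell_1\Big).\end{aligned}\tag{5}$$

For indices with $\lambda_i>\lambda_j>\lambda_l$, the function
$$H_{ijl}=\frac{u_{li}}{u_{lj}u_{ji}}$$
is regular on $Y$. These functions separate the points of $Y$. To see this, suppose they agree at $u$ and $u'$. The ratios $u'_{ji}/u_{ji}$ then form a cocycle on the clique complex of $\Gamma$. That complex is a join of at least three nonempty discrete sets, so it is simply connected. Hence the ratios have the form $\tau_j/\tau_i$.

Some $H=H_{ijl}$ is therefore nonconstant on $C$. Let $k<k'$ be the last indices with $\lambda_k=\lambda_i$ and $\lambda_{k'}=\lambda_j$. By (2),
$$H=\pm\frac{\Delta_{([k]\setminus\{i\})\cup\{l\}}\;\Delta_{[k']}}{\Delta_{([k]\setminus\{i\})\cup\{j\}}\;\Delta_{([k']\setminus\{j\})\cup\{l\}}}.$$
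This is a ratio of two sections of a line bundle of degree $g_k+g_{k'}+\ell_l-\ell_i$. The function $H-H(o)$ has at least $\operatorname{mult}_oC$ zeros above $o$, counted with multiplicity. Consequently
$$\operatorname{mult}_oC\le\deg H\le g_k+g_{k'}+\ell_l-\ell_i,$$
and (5) finishes the proof. ∎

For generic integral parameters, the lower bound now follows from the work of McDuff and Polterovich [22]. To reach singular spaces and irrational parameters as well, we glue Kähler potentials on $Y$, in the manner of Witt Nyström [23].

**Theorem 11.** If $\lambda$ takes at least three values, then $w(M^\circ)\ge\rho$. $\square$

*Proof.* A *potential of type* $(\lambda,\mu)$ is a function of the Plücker vectors of flags in $X^\circ$ that transforms as (1) does. That is, it increases by $\sum\gamma_k\log|t_k|^2+\sum\mu_j\log|\tau_j|^2$ when each $\Delta^{(k)}$ is replaced by $t_k\tau\Delta^{(k)}$. Its complex Hessian descends to $Y$, and two potentials of the same type differ by a function on $Y$.

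Fix $o\in Y$, holomorphic coordinates $z$ centred at $o$, and a holomorphic choice of Plücker vectors near $o$. Let $0<a<b<\rho$ with $b$ rational.

*A potential with a pole*: Write $(\lambda,\mu)=\sum_r t_r(\lambda^r,\mu^r)$ as a convex combination of generic rational parameters with the same $K$. Take them so close to $(\lambda,\mu)$ that $\rho(\lambda^r,\mu^r)>b$. Let $\varphi$ and $\varphi_r$ be the corresponding functions (1). Since (1) is a minimum of expressions linear in the parameters,
$$\sum_r t_r\varphi_r\le\varphi.\tag{6}$$

Let $L_r$ be the ample $\mathbb Q$-line bundle on $M(\lambda^r,\mu^r)$. By Proposition 10, its Seshadri constant at $o$ exceeds $b$. Hence $L_r^N\otimes\mathfrak m_o^{Nb}$ is globally generated for large and divisible $N$ [24, Section 5.1]. Choose generators $s_{r1},s_{r2},\dots$, and put
$$\psi_r=\frac1N\log\sum_i|s_{ri}|^2 .$$
This is a plurisubharmonic potential of type $(\lambda^r,\mu^r)$. It is smooth away from $o$, equals $b\log|z|^2+O(1)$ near $o$, and is at most $\varphi_r+O(1)$.

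The point $\mu^r$ is interior to the weight polytope. So, for large and divisible $N$, some monomial section $s_r$ of $L_r^N$ contains every $\Delta_I$. It vanishes exactly on the complement of $Y$. Thus $\xi_r=\frac1N\log|s_r|^2$ is pluriharmonic, and $\xi_r-\varphi_r\to-\infty$ at infinity in $Y$.

Take $\eta>0$ so small that $b'=(1-2\eta)b>a$, and set
$$\psi=(1-2\eta)\sum_r t_r\psi_r+\eta\sum_r t_r\xi_r+\eta\varphi .$$
This potential has type $(\lambda,\mu)$. It is smooth and strictly plurisubharmonic away from $o$, and equals $b'\log|z|^2+O(1)$ near $o$. By (6), $\psi-\varphi\to-\infty$ at infinity in $Y$.

*Gluing*: Choose $a'\in(a,b')$ and a closed coordinate ball $|z|\le R$. For $0<\varepsilon\le1$ put
$$v_\varepsilon=a'\log(\varepsilon^2+|z|^2)-C_1.$$
Choose $C_1$ and $C_2$, independent of $\varepsilon$, so that both $v_\varepsilon$ and $\varphi-C_2$ are less than $\psi-1$ on $|z|=R$. Since $a'<b'$, there is an $R_0\in(0,R)$, independent of $\varepsilon$, with $v_\varepsilon>\psi+1$ on $|z|\le R_0$.

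Let $\widetilde\max$ be a regularized maximum that equals the maximum when its arguments differ by at least 1 [25, Lemma I.5.18]. Define
$$\varphi'=\begin{cases}\widetilde\max(v_\varepsilon,\psi)&\text{on }|z|\le R,\\ \widetilde\max(\psi,\varphi-C_2)&\text{elsewhere.}\end{cases}$$
Both expressions equal $\psi$ near $|z|=R$. Hence $\omega'=\frac i{2\pi}\partial\bar\partial\varphi'$ is a smooth Kähler form on $Y$.

On $|z|<R_0$ this form is a rescaled Fubini–Study form. That region is therefore a symplectic ball of capacity $a'R_0^2/(\varepsilon^2+R_0^2)$, which exceeds $a$ for small $\varepsilon$.

Finally, $\varphi'-\varphi$ is constant outside a compact subset of $Y$. So $\omega'-\omega$ has a compactly supported primitive, and the segment from $\omega$ to $\omega'$ consists of Kähler forms. Moser's argument shows that $(Y,\omega')$ and $(Y,\omega)$ are symplectomorphic. Thus $B(a)$ embeds in $Y\subset M^\circ$. ∎

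Theorems 7, 8 and 11 together prove Theorem 1.

## VII. Concluding Remarks

The width of a frame space depends only on how close the parameters are to a degeneration. Either two distinct eigenvalues merge, or a Schur–Horn inequality becomes an equality. The interior walls, across which the topology of $M$ can change, do not enter the formula.

For tight frames the answer has a direct meaning in the setting of [1], with complex sequences. The weights $\mu_j$ are proportional to the users' powers, and user $j$ is oversized when $\mu_j>c$. The width of the space of optimal sequence sets is then the least margin by which any user avoids being silent or oversized.

Our methods have limits. Proposition 4 and Algorithm 5 are elementary, but the upper bound relies on Gromov–Witten theory through [17]. With three or more distinct eigenvalues the balls come from an existence argument, and Example 9 shows that Proposition 4 applied to a given polytope of chains need not find them. We have not treated weight varieties of other Lie types, or sums of matrices of higher rank.

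## Appendix: Proof of Proposition 4

We first show that a ball can be arranged to shrink towards any chosen point of the base. The argument is of the familiar "extension after restriction" type.

**Lemma 12.** Let $Q\subset\mathbb R^m$ be open and convex, let $u\in Q$, and put $Q_t=u+t(Q-u)$. Let $Z=\mathbb T^m$, or let $m=1$ and $Z=(0,1)$. Suppose that the closed ball $\bar B(a)$ embeds symplectically in $Q\times Z$. Then for each $N$ there is such an embedding that sends every $z$ into $Q_t\times Z$ for some $0<t\le\min\{1,\pi|z|^2/a+1/N\}$. $\square$

*Proof.* Let $\phi$ be the given embedding. The map $S_t(x,\theta)=(u+t(x-u),\theta)$ multiplies the symplectic form by $t$. So $\phi_t(z)=S_t\phi(z/\sqrt t)$ embeds $\bar B(ta)$ symplectically in $Q_t\times Z$.

Put $t_i=i/N$. For $t_i\le t\le t_{i+1}$, the restrictions of $\phi_t$ to $\bar B(t_ia)$ form an isotopy of symplectic embeddings in $Q_{t_{i+1}}\times Z$. By symplectic isotopy extension [26, Section 3.3], there is a Hamiltonian diffeomorphism $h_i$, compactly supported in $Q_{t_{i+1}}\times Z$, such that $h_i\phi_{t_{i+1}}=\phi_{t_i}$ on $\bar B(t_ia)$.

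Consider the embedding $h_1\cdots h_{N-1}\phi$. On $\bar B(t_ia)$ it equals $h_1\cdots h_{i-1}\phi_{t_i}$, and each of $h_1,\dots,h_{i-1}$ preserves $Q_{t_i}\times Z$. It therefore maps $\bar B(t_ia)$ into $Q_{t_i}\times Z$ for every $i$. ∎

*Proof of Proposition 4.* The differences of the given pairs are linearly independent, so $P$ has nonempty interior. We use induction on $m$. For $m=1$, a disc of area less than $\rho$ embeds in a rectangle of area $\rho$.

Let $m>1$, and let $Q$ be the interior of the projection of $P$ to the first $m-1$ coordinates. This projection satisfies the hypothesis in dimension $m-1$. The fibre of $\operatorname{int}P$ over $y\in Q$ is an open interval, with midpoint $g(y)$ and length $h(y)$. Both functions are continuous, $h$ is concave, and $\sup h\ge\rho$ by the hypothesis for $j=m$.

Given $a<\rho$, choose $a'<\rho$ with $a'^2>\rho a$, and then $u\in Q$ with $h(u)\ge a'$. Concavity gives $h\ge(1-t)a'$ on $Q_t$. By the induction hypothesis and Lemma 12, there is an embedding
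$$(y,\vartheta):\bar B^{2m-2}(a')\to Q\times\mathbb T^{m-1},\qquad h(y(z))\ge a'-\pi|z|^2-a'/N .$$
Lemma 12 also gives an embedding
$$(\xi,\tau):\bar B^2(a')\to(-\tfrac\rho2,\tfrac\rho2)\times(0,1),\qquad 2|\xi(z_m)|\le\frac{\rho}{a'}\pi|z_m|^2+\frac\rho N .$$
When $\pi|z|^2+\pi|z_m|^2\le a$, these bounds imply
$$h(y(z))-2|\xi(z_m)|\ge a'-\frac{\rho a}{a'}-\frac{2\rho}N,$$
and the right side is positive for large $N$.

Choose a smooth function $\tilde g$ so close to $g$ on the compact image of $y$ that $(y,\tilde g(y)+\xi)\in\operatorname{int}P$ for all these points. Consider the map
$$(z,z_m)\longmapsto\big(y,\ \tilde g(y)+\xi;\ \ \vartheta-\tau\nabla\tilde g(y),\ \tau\big)\in\operatorname{int}P\times\mathbb T^m .$$
It is injective, because $\tau\in(0,1)$ and $y$ can be read off from the image, and they determine $\xi$ and $\vartheta$. It is symplectic, because
$$dy\wedge d(\vartheta-\tau\nabla\tilde g)+d(\tilde g+\xi)\wedge d\tau=dy\wedge d\vartheta+d\xi\wedge d\tau .$$
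This is the required embedding of $B(a)$. ∎
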